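\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\para}{\mathrm{para}}
\newcommand{\hol}{\mathit{hol}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\mln}{\mathcal{ML}_{\mathbb N}}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Limits of grafting maps along arbitrary convergent sequences}
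\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito proved that the grafting maps on quasifuchsian space are continuous along sequences in which one conformal boundary stays bounded. We determine their limits along all algebraically convergent sequences of Kleinian surface groups. The limit is the grafting of the limit group along a new multicurve, obtained from the given one by undoing the signed wrapping of the sequence. As consequences, we obtain a necessary and sufficient condition for continuity, find all limit values at a given group, and decide which grafting maps between two quasifuchsian components extend to the closure.
\end{abstract}

\section{Introduction}

This paper describes the boundary behavior of the inverse branches of the holonomy map over quasifuchsian space.

Let $S$ be a closed oriented surface of genus at least two. Write $P(S)$ for the space of marked projective structures on $S$, and $\widehat P(S)=P(S)\cup\{\infty\}$ for its one-point compactification. The holonomy map $\hol$ is a local homeomorphism from $P(S)$ to the space of conjugacy classes of representations $\pi_1(S)\to\psl$ \cite{He}. The target contains the closed set $AH(S)$ of discrete faithful representations, whose interior is the quasifuchsian space $\QF$. By Goldman \cite{Go}, the components $\Q_\lambda$ of $\hol^{-1}(\QF)$ are indexed by the set $\mln$ of multicurves with non-negative integral weights. Each is the image of an inverse branch $\Psi_\lambda:\QF\to\Q_\lambda$, called a \emph{grafting map}.

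Bromberg \cite{Br} extended grafting to $b$-groups. Ito \cite[Theorem 1.1]{It3} then proved that $\Psi_\lambda(\rho_n)\to\Psi_\lambda(\rho)$ in $\widehat P(S)$ if the convergence $\rho_n\to\rho$ is \emph{standard}, that is, if one Bers coordinate of $\rho_n$ stays in a compact subset of Teichm\"uller space. Without this hypothesis the conclusion can fail, as McMullen \cite{Mc} showed using the wrapping construction of Anderson and Canary \cite{AC}. His sequences come from simultaneous Dehn fillings of one geometrically finite manifold, and Ito computed their effect on the components $\Q_\lambda$ in \cite{It1} and \cite[Theorem 1.3]{It2}. In all these results the limit is a $b$-group.

We make no assumption on the sequence or on its limit. Three definitions are needed. First, in \S3.2 we extend $\Psi_\lambda$ to a map $AH(S)\to\widehat P(S)$. The value $\Psi_\lambda(\rho)$ is finite exactly when $\lambda$ is \emph{admissible} for $\rho$: it crosses every parabolic curve and ending lamination on the positive side, and contains no parabolic curve of the negative side.

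Second, every convergent sequence $\rho_n\to\rho$ has a \emph{steady} subsequence, along which the geometric limit and finitely many signs have stabilized. A steady sequence has a \emph{wrapping} $w=\sum w_c\,c$, an integral combination of disjoint parabolic curves of $\rho$ (\S2.3). Suppose that $\rho(c)$ is $z\mapsto z+1$ and that the groups $\langle\rho_n(c)\rangle$ converge to the lattice $\mathbb Z+\mathbb Z\tau$, where $\tau$ is a limit of positive powers of $\rho_n(c)$. The limit set of $\rho$ then meets $\mathbb C$ in two periodic curves. We let $|w_c|$ be the number of $k>0$ for which one of the curves, translated by $k\tau$, lies between the two, and we give $w_c$ the sign of $\im\tau$. For all other curves $w_c=0$.

Third, let $\mu*w$ be the multicurve obtained from $\mu$ as follows. If $\mu$ crosses $c$, shift its strands $w_c$ places to the right along $c$. Otherwise add $|w_c|$ copies of $c$. Given $\lambda$, at most one $\mu$ without components in the support of $w$ satisfies $\mu*w=\lambda$. We denote it by $\lambda\ominus w$ (\S3.3).

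Our main result is the following. Theorem 5.1 also allows $\lambda$ to vary with $n$.

\begin{theorem}
Let $\rho_n\to\rho$ be a steady sequence in $AH(S)$ with wrapping $w$. Then, for every $\lambda\in\mln$,
$$
\Psi_\lambda(\rho_n)\longrightarrow\Psi_{\lambda\ominus w}(\rho)\quad\text{in }\widehat P(S),
$$
where the right-hand side means $\infty$ if $\lambda\ominus w$ does not exist.
\end{theorem}

Standard sequences have $w=0$, which gives Ito's theorem. The formula also contains his computation for McMullen's sequences, in which all $w_c$ have the same sign.

The wrapping can be read off without geometric limits. For a closed curve $d$, let $L_d$ be the holomorphic function on $\QF$ that extends hyperbolic length. It has a natural value at every $\rho\in AH(S)$ with $\rho(d)$ loxodromic. In Theorem 6.1 we show that
$$
L_d(\rho_n)\longrightarrow L_d(\rho)-2\pi\sqrt{-1}\,\sum_c w_c\,i(c,d),
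$$
where $i(\cdot,\cdot)$ is the geometric intersection number. This gives the exact range of validity of Ito's conclusion (\S6.2).

\begin{corollary}
For any convergent sequence $\rho_n\to\rho$ in $AH(S)$, the following are equivalent.
\begin{enumerate}
\item $\Psi_\lambda(\rho_n)\to\Psi_\lambda(\rho)$ for every $\lambda\in\mln$.
\item $\Psi_\lambda(\rho_n)\to\Psi_\lambda(\rho)$ for one $\lambda$ that is admissible for $\rho$.
\item Every steady subsequence has wrapping $0$.
\item $L_d(\rho_n)\to L_d(\rho)$ whenever $\rho(d)$ is loxodromic.
\end{enumerate}
They hold if the convergence is standard or strong. They hold for all sequences if $\rho$ has no parabolics, or if its conformal boundary is empty or consists of thrice-punctured spheres.
\end{corollary}

Ito deduced from his theorem that the grafting $\Q_0\to\Q_\lambda$ extends continuously to the closure of $\Q_0$ in $P(S)$ \cite[Corollary 1.2]{It3}. We settle the same question for every pair of components (\S6.3).

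\begin{theorem}
The map $\Psi_\lambda\circ\hol:\Q_\mu\to\Q_\lambda$ extends to a continuous map $\overline{\Q_\mu}\to\widehat P(S)$ if and only if $i(\lambda,\mu)=0$.
\end{theorem}

Finally, Theorem 6.2 characterizes, in terms of $\rho$ alone, the wrappings that occur at $\rho$. It thus determines the points at which each $\Psi_\lambda$ is continuous.

Ito's proof pulls back an invariant component of the region of discontinuity. A general limit has no such component, and the limit sets need not converge even pointwise as parametrized curves \cite{MS,MO}. We instead pull back a surface in the hyperbolic $3$-manifold to the hyperbolic end of the projective structure. The result is a hyperbolic surface whose ends record the multicurve. A contraction estimate shows that these ends are determined by a compact part, which we control by the geometric limit.

\begin{remark}
From \cite{It1,It2,It3} we take the idea of separating the contribution of the algebraic limit from those of its translates in the geometric limit. The twisting operation, and its explanation by the direction in which the limit sets spiral, come from \cite{It2}. Our main external tool is Mj's description of Cannon--Thurston maps. The density theorem is used only in \S6.4. Wrapping of compact cores is related to end invariants in \cite{BBCL,Oh2}, and projective structures with the same generic holonomy are related by grafting in \cite{Ba}. We do not use these results.
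\end{remark}

\section{Preliminaries}

\subsection{Kleinian surface groups}

Write $\hC=D^+\sqcup S^1\sqcup D^-$, where $D=D^+$ is the unit disk with its hyperbolic metric. Fix a Fuchsian group $G$ with $S=D/G$, and identify $D^-/G$ with $S$ by reflection. For non-trivial $g\in G$, let $\tilde g\subset D$ be its axis, oriented from the repelling point $g^-$ to the attracting point $g^+$. Let $I_R(g)$ and $I_L(g)$ be the open arcs of $S^1$ on its right and left. Thus $I_R(g)$ runs counterclockwise from $g^-$ to $g^+$. A closed curve and an element of $G$ representing it share a name.

Let $\rho\in AH(S)$ have image $\Gamma$, limit set $\Lambda$ and region of discontinuity $\Omega$. By Bonahon \cite{Bo} and Thurston, $\HH/\Gamma\cong S\times\mathbb R$, with the following structure. The cusps on the side $s=\pm$ form a system $\para^s(\rho)$ of disjoint simple closed geodesics of $S$. A component of $S-\para^s(\rho)$ either corresponds to a component of $\Omega/\Gamma$, or faces a degenerate end and is filled by a minimal ending lamination. Let $\mathcal E^s$ be the union of $\para^s(\rho)$ and these laminations. Then $\mathcal E^+$ and $\mathcal E^-$ have no common leaf.

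Lift $\mathcal E^s$ to $D^s$. Over a degenerate component, the complementary regions are ideal polygons and crowns. A crown is bounded by a lift of a parabolic curve and an infinite chain of leaves. An \emph{$s$-cell} is the closure in $\overline{D^s}$ of one of the following:
\begin{itemize}
\item a complementary ideal polygon;
\item a lift of a parabolic curve, together with the adjacent crowns, if any;
\item a leaf not contained in a cell of the first two kinds.
\end{itemize}
The cells of both signs are pairwise disjoint arcs and closed disks. Every point of a cell on $S^1$ is an endpoint of a leaf.

\begin{theorem}[Mj \cite{Mj1,Mj2,Mj3}; see {\cite[\S2.3]{MO}}]
Every continuous $\rho$-equivariant map $j:D\to\HH$ extends continuously to $j:\overline D\to\overline{\HH}$. The boundary map $q:S^1\to\Lambda$ is onto and independent of $j$. Two distinct points have the same image under $q$ if and only if they lie in a common cell.
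\end{theorem}

\begin{lemma}
The map $q$ extends to a continuous equivariant surjection $h:\hC\to\hC$ whose non-trivial fibers are the cells.
\end{lemma}

\begin{proof}
Let $F$ be the union of $S^1$ and the cells, a closed set. Extend $q$ to $F$ so that it is constant on each cell. A sequence of distinct cells subconverges to a point of $S^1$ or to the closure of a leaf, so this extension is continuous. On $\hC-F$, let $h$ be the equivariant homeomorphism onto $\Omega$ that lifts markings of the components of $\Omega/\Gamma$.

It remains to consider $z_m\to z$ with $z_m\notin F$ and $z\in F$. We pass to subsequences freely. Choose cusp neighborhoods in $\Omega/\Gamma$ that lift to disjoint round disks, each with closure meeting $\Lambda$ in one point. If the points $h(z_m)$ avoid these disks, then $z_m=g_mu_m$ with $u_m$ in a compact subset of $\hC-F$. Hence $g_m(0)\to z\in S^1$, and $h(z_m)=\rho(g_m)h(u_m)$ has the same limit $q(z)$ as $\rho(g_m)j(0)$.

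Otherwise $h(z_m)$ lies in one of the disks, and $z_m$ lies within a bounded distance of the corresponding lift of a parabolic curve. If the disks are distinct, the lifts shrink to $z$ and the disks shrink to $q(z)$. If the disk is fixed, then $z$ is in the closure of the lift, and $h(z_m)$ leaves every compact subset of $\Omega$. So it tends to the parabolic fixed point $h(z)$.
\end{proof}

A surjection between closed surfaces whose fibers are points, arcs or disks is cell-like, hence a homotopy equivalence \cite{Da}. So $h$ has degree $\pm1$. We name the sides so that the degree is $1$. When $\Omega\ne\emptyset$, this is the usual convention that the positive conformal boundary has the orientation of $S$.

\subsection{Geometric limits}

Let $\rho_n\to\rho$ in $AH(S)$, and choose convergent representatives. After passing to a subsequence, $\Gamma_n=\rho_n(G)$ converges geometrically to a torsion-free Kleinian group $\hG\supset\Gamma$. Moreover, some neighborhood of $\id$ contains no other element of any $\Gamma_n$ \cite{JM}. The convergence is \emph{strong} if $\hG=\Gamma$.

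Each $\delta\in\hG$ is therefore the limit of $\rho_n(g_n(\delta))$ for an eventually unique sequence $g_n(\delta)\in G$. Any relation among elements $\delta$ holds among the $g_n(\delta)$ for large $n$. In particular, if $c\in G$ is primitive, then $\rho(c)$ is primitive in $\hG$. So its centralizer in $\hG$ is either $\langle\rho(c)\rangle$ or a parabolic group with a basis $\rho(c),\delta_c$. In the second case we say that the parabolic curve $c$ has \emph{rank two}. Then $g_n(\delta_c)=c^{k_n}$ with $|k_n|\to\infty$.

We call the sequence \emph{steady} if it converges geometrically and, for each rank-two curve, the sign of $k_n=k_n(c)$ is eventually constant. Inverting $\delta_c$ if necessary, we then arrange that
$$
\rho_n(c)^{k_n}\to\delta_c,\qquad k_n\to+\infty .
$$
Every convergent sequence has a steady subsequence. Until the end of \S5, $\rho_n\to\rho$ is steady.

We use two known theorems about a torsion-free Kleinian group $\hG$.
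\begin{itemize}
\item (Soma \cite{So}, Anderson \cite{An}.) Let $\Gamma_1,\Gamma_2$ be non-elementary topologically tame subgroups. A common limit point is either a limit point of $\Gamma_1\cap\Gamma_2$, or is fixed by a parabolic element of each.
\item (Thurston, Canary \cite{Ca}.) Let $\Gamma$ be a topologically tame subgroup whose limit set is not $\hC$. Then $\HH/\Gamma\to\HH/\hG$ is finite-to-one on a neighborhood of each degenerate end of the non-cuspidal part.
\end{itemize}
Part (1) of the next lemma refines an argument from \cite[\S2]{ACCS}.

\begin{lemma}
\begin{enumerate}
\item The double cosets $\Gamma\backslash\hG/\Gamma$ have a set $\Delta$ of representatives consisting of $\id$, the elements $\delta_c^k$ with $c$ of rank two and $k\ne0$, and elements $\delta$ with $\delta\Lambda\cap\Lambda=\emptyset$. For $\delta=\delta_c^k$ we have $\Gamma\cap\delta\Gamma\delta^{-1}=\langle\rho(c)\rangle$, and $\delta\Lambda\cap\Lambda$ is the fixed point of $\rho(c)$.
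\item If $c$ has rank two, the cell of its axis contains no crown.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta\notin\Gamma$, $g_n=g_n(\delta)$ and $z\in\delta\Lambda\cap\Lambda$. By the first theorem above, $\rho(a)$ commutes with $\delta\rho(b)\delta^{-1}$ for some primitive $a,b\in G$. Replacing $b$ by $b^{-1}$ if necessary, we get $g_nbg_n^{-1}=a$ for large $n$. Hence $g_n=a^{m_n}g$ with $g$ fixed and $|m_n|\to\infty$. So $a$ represents a rank-two curve, and $\delta\in\delta_a^k\Gamma$ with $k\neq0$.

The points $g_n(0)$ accumulate only at $a^\pm$, so $\delta$ determines $\langle a\rangle$. It follows that $\Gamma\cap\delta\Gamma\delta^{-1}=\langle\rho(a)\rangle$ and that $z$ is the fixed point of $\rho(a)$. Finally, suppose that $\delta_{c'}^{k'}=\rho(g)\delta_c^k\rho(g')$. Comparing the intersection groups gives $c'=c$ and $g\in\langle c\rangle$. Then $\delta_c^{k'-k}\in\Gamma$, so $k'=k$.

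(2) By (1), $\Lambda\ne\hC$. If a degenerate end were adjacent to the cusp of $c$, each of its neighborhoods would contain a half-infinite annulus in the cusp boundary. This annulus maps infinite-to-one to a torus in $\HH/\hG$, contrary to the second theorem.
\end{proof}

For the three kinds of $\delta\in\Delta$, we put $G_\delta=G$, $\langle c\rangle$ and $\{1\}$, respectively.

\begin{lemma}
Let $c$ have rank two, and fix $k\in\mathbb Z$. Let $u_n$ be integers such that $u_n-kk_n$ and $(k+1)k_n-u_n$ tend to $+\infty$. Then $\rho_n(c)^{u_n}$ tends to the fixed point of $\rho(c)$, uniformly on compact subsets of $\HH$.
\end{lemma}

\begin{proof}
A subsequential limit in $\psl$ would have the form $\rho(c)^a\delta_c^b$. This gives $u_n=a+bk_n$, which is impossible. So, for $o\in\HH$, the points $\rho_n(c)^{u_n}o$ accumulate only on $\hC$. They are moved a bounded distance by $\rho_n(c)$, so every accumulation point is fixed by $\rho(c)$.
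\end{proof}

\subsection{Wrapping}

Call $c\in\para^s(\rho)$ \emph{accidental} if it lies in a non-degenerate component of $S-\para^{-s}(\rho)$. An accidental curve crosses no parabolic curve. For such $c$, the map $h$ sends the axis of $c$ in $D^{-s}$ into a component of $\Omega$, which we denote by $\Omega_c$.

Let $c\in\para^s(\rho)$ have rank two. Normalize so that $\rho(c)(z)=z+1$ and $\delta_c(z)=z+\tau$. By Lemma 2.3,
$$
q^{-1}(\infty)=\{c^-,c^+\},\qquad \Lambda-\{\infty\}=\Lambda_R\sqcup\Lambda_L,
$$
where $\Lambda_R=q(I_R(c))$ and $\Lambda_L=q(I_L(c))$. The translates of these two curves by $\mathbb Z\tau$ project to disjoint essential continua in the cylinder $\mathbb C/\mathbb Z$. So they are linearly ordered from bottom to top.

A non-trivial translate lies in a $\rho(c)$-invariant component of $\Omega$. Two such components come from the two sides of the axis of $c$ in $D^s$, and each contains a horizontal half-plane. The only other one is $\Omega_c$, when $c$ is accidental.

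In that case the two axes of $c$, in $D^+$ and $D^-$, close up to a Jordan curve separating $I_R(c)$ from $I_L(c)$. This curve is a union of fibers of $h$, and its image is a Jordan curve in $\Omega_c\cup\{\infty\}$ separating $\Lambda_R$ from $\Lambda_L$. Hence a translate lies in $\Omega_c$ exactly when it lies between $\Lambda_R$ and $\Lambda_L$. Since $h$ preserves orientation over $\Omega_c$,
\begin{equation}\label{order}
\Lambda_L\text{ is above }\Lambda_R\text{ if }s=-,\qquad
\Lambda_L\text{ is below }\Lambda_R\text{ if }s=+ .
\end{equation}

\begin{definition}[Wrapping]
If $c$ is accidental and has rank two, put
$$
w_c=\sgn(\im\tau)\cdot\#\{k>0:\delta_c^k\Lambda\cap\Omega_c\ne\emptyset\}.
$$
Otherwise put $w_c=0$. The \emph{wrapping} of the sequence is $w=\sum w_c\,c$.
\end{definition}

Let $A<B$ be the two curves $\Lambda_R,\Lambda_L$, and suppose that $k\im\tau>0$. Then $A+k\tau<B$ if and only if $A<B-k\tau$, and this holds for a finite initial range of $|k|$. Therefore, for $k\ne0$:
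\begin{equation}\label{between}
\parbox{0.82\textwidth}{$\delta_c^k\Lambda$ meets $\Omega_c$ exactly when $|k|\le|w_c|$. It then meets $\Omega_c$ in the translate of the lower curve if $kw_c>0$, and of the upper curve if $kw_c<0$.}
\end{equation}
Reversing $c$ replaces $\delta_c$ by $\delta_c^{-1}$ and $z$ by $-z$, so it does not change $w_c$.

\section{Grafting}

\subsection{The Fuchsian case}

Let $\iota:G\to\psl$ be the inclusion. Goldman's theorem \cite{Go} states that $\mu\mapsto\Sigma_\mu:=\Psi_\mu(\iota)$ is a bijection from $\mln$ onto $\hol^{-1}(\iota)$.

Realize $\mu$ by disjoint curves, using parallel copies for the weights, and call their lifts to $D$ the \emph{leaves} of $\mu$. Let $f_\mu$ be the developing map of $\Sigma_\mu$. By the definition of grafting, the lines of $f_\mu^{-1}(S^1)$ cut $\wt\Sigma_\mu$ into a locally finite family of closed \emph{regions}, as follows.
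\begin{itemize}
\item Each leaf $\ell$ gives a \emph{negative region}. It develops homeomorphically onto $\overline{D^-}$ minus the endpoints of $\ell$.
\item Each complementary component $Y$ of the leaves gives a \emph{positive region}. It develops homeomorphically onto $\overline{D^+}$ minus the ideal boundary of $Y$.
\item If $\ell\subset\partial Y$, the two regions share one line. It develops onto the open arc of $S^1$ that lies beyond $\ell$ as seen from $Y$.
\end{itemize}

\subsection{Extension to all Kleinian surface groups}

\begin{definition}[Admissible]
A multicurve $\mu$ is \emph{admissible} for $\rho\in AH(S)$ if it crosses every component of $\mathcal E^+$ transversely and has no component in $\para^-(\rho)$.
\end{definition}

Say that a cell $A$ \emph{lifts} to $\Sigma_\mu$ if $f_\mu$ maps every component of $f_\mu^{-1}(A)$ homeomorphically onto $A$.

\begin{lemma}
All cells lift to $\Sigma_\mu$ if and only if $\mu$ is admissible. In that case an $s$-cell has one lift in each region of sign $s$.
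\end{lemma}

\begin{proof}
By \S3.1, a negative cell lifts exactly when it contains no endpoint of a leaf of $\mu$. A leaf of $\mathcal E^-$ is asymptotic to a closed geodesic only if it equals that geodesic. So all negative cells lift exactly when $\mu$ has no component in $\para^-(\rho)$.

A positive cell lifts exactly when it misses the ideal boundary of every $Y$. This holds for all positive cells exactly when every half-leaf of $\mathcal E^+$ crosses $\mu$ infinitely often. Each half-leaf is dense in its component of $\mathcal E^+$, so this is the remaining condition.
\end{proof}

Let $\Sigma\in\hol^{-1}(\rho)$ have developing map $f$. Put
$$
h^*\Sigma=\{(y,\zeta)\in\wt\Sigma\times\hC:f(y)=h(\zeta)\}/G .
$$
The coordinate $\zeta$ is a local homeomorphism, and makes $h^*\Sigma$ a closed projective surface. The projection $\kappa:h^*\Sigma\to\Sigma$ is locally modeled on $h$, so it is a homotopy equivalence of degree one. It marks $h^*\Sigma$ as an element of $\hol^{-1}(\iota)$.

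\begin{proposition}
The map $\Sigma\mapsto h^*\Sigma$ is a bijection from $\hol^{-1}(\rho)$ onto the set of $\Sigma_\mu$ with $\mu$ admissible for $\rho$.
\end{proposition}

\begin{proof}
All cells lift to $h^*\Sigma$, because the fibers of $f$ are discrete. By Goldman's theorem and Lemma 3.2, $h^*\Sigma=\Sigma_\mu$ for a unique admissible $\mu$.

Conversely, let $\mu$ be admissible. Let $\wt\Sigma$ be the quotient of $\wt\Sigma_\mu$ whose points are the components of the fibers of $h\circ f_\mu$. Such a component $B$ is mapped homeomorphically onto a fiber $h^{-1}(z)$. Since $B$ is compact, $f_\mu$ is injective near $B$. Since $h$ is closed, $B$ has a basis of neighborhoods that are mapped homeomorphically onto sets $h^{-1}(V)$, with $V$ a disk about $z$. Such a neighborhood is saturated and has quotient $V$.

Thus $\wt\Sigma$ is a Hausdorff surface, the quotient map is proper and locally modeled on $h$, and $h\circ f_\mu$ descends to a $\rho$-equivariant local homeomorphism. By properness, $G$ acts properly discontinuously on $\wt\Sigma$, and hence freely. So $\wt\Sigma/G$ is a marked projective surface with holonomy $\rho$. The two constructions are inverse to each other.
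\end{proof}

We define $\Psi_\mu(\rho)$ by $h^*\Psi_\mu(\rho)=\Sigma_\mu$ if $\mu$ is admissible, and put $\Psi_\mu(\rho)=\infty$ otherwise. For $\rho\in\QF$, the map $h$ is a conjugating homeomorphism, so this is the usual grafting. On boundary $b$-groups it agrees with the grafting of \cite{Br,It3}, since both are limits along standard sequences (Corollary 1.2).

\subsection{Twisting multicurves}

Let $w=\sum w_c\,c$ be an integral combination of the accidental curves of $\rho$, and put $\mu$ in minimal position with them. We define $\mu*w$ by the following change at each $c$.

Suppose that $m=i(\mu,c)>0$. Number the leaves crossing $\tilde c$ as $\ell_i$, $i\in\mathbb Z$, in the direction of $\tilde c$, so that $c\,\ell_i=\ell_{i+m}$. Cut them along $\tilde c$, and join the part of $\ell_i$ on the right of $\tilde c$ to the part of $\ell_{i+w_c}$ on the left. Do this equivariantly. When $w_c=m$, this is a right Dehn twist. If instead $i(\mu,c)=0$, add $|w_c|$ copies of $c$.

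Take Dehn--Thurston coordinates for a pants decomposition containing the accidental curves. The operation preserves the intersection coordinates. It adds $w_c$ to the twist coordinate at $c$ in the first case, and $|w_c|$ in the second. This gives the following.

\begin{lemma}
\begin{enumerate}
\item The pair $(\mu,\mu*w)$ determines $w_c$ if $i(\mu,c)>0$, and determines $|w_c|$ if $i(\mu,c)=0$.
\item The equation $\mu*w=\lambda$ has at most one solution $\mu=\lambda\ominus w$ with no component in the support of $w$. It exists if and only if every $c$ in the support with $i(\lambda,c)=0$ has weight $|w_c|$ in $\lambda$. It is obtained by deleting these curves and shifting by $-w_c$ along the others.
\end{enumerate}
\end{lemma}

Note that an admissible multicurve has no parabolic component.

\subsection{Pull-backs of translates of the limit set}

Let $\Sigma=\Psi_\mu(\rho)\in P(S)$, and use the marking to write its developing map as $f:D\to\hC$. For $\delta\in\Delta$, put
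$$
\wt C_\delta=\{(p,\xi)\in D\times S^1:f(p)=\delta q(\xi)\},\qquad C_\delta=\wt C_\delta/G_\delta .
$$
The projection to $S^1$ is a local homeomorphism. We call a component of $\wt C_\delta$ \emph{trivial} if it projects homeomorphically onto $S^1$. It has \emph{type $g$} if it projects homeomorphically onto $I_R(g)$ and its stabilizer is $\langle g\rangle$.

By definition $\wt C_\id=f_\mu^{-1}(S^1)$. So its components correspond to the oriented leaves of $\mu$, each projecting onto the arc on the right of its leaf. In particular, $C_\id$ has two circles for each curve in the realization of $\mu$.

Let $c\in\para^s(\rho)$ have rank two, normalized as in \S2.3. By Lemma 3.2, the points of $f^{-1}(\infty)$ correspond to the regions of sign $s$. If $i(\mu,c)>0$, we single out points $a_i\in f^{-1}(\infty)$. For $s=-$, the point $a_i$ corresponds to the region of $\ell_i$. For $s=+$, it corresponds to the region between $\ell_{i-1}$ and $\ell_i$.

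\begin{lemma}
Let $\delta\in\Delta-\{\id\}$. All components of $\wt C_\delta$ are trivial, unless $\delta=\delta_c^k$ with $0<|k|\le|w_c|$. In that case the following hold.
\begin{enumerate}
\item If $i(\mu,c)=0$, exactly one component is non-trivial. It has type $c$ or $c^{-1}$.
\item If $i(\mu,c)>0$, the arcs over $I_R(c)$ and $I_L(c)$ that start at $(a_i,c^-)$ end at $(a_{i+\sigma_R},c^+)$ and $(a_{i+\sigma_L},c^+)$, respectively. Here $\sigma_R,\sigma_L$ do not depend on $i$, and
$$
\sigma_R-\sigma_L=\sgn(kw_c).
$$
Components containing none of the points $(a_i,c^\pm)$ are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h$ is a homeomorphism over $\Omega$. So a path in $\Omega$ is lifted to $\wt\Sigma$ by applying $h^{-1}$, lifting by $f_\mu$, and applying $\kappa$. If $\delta\Lambda\subset\Omega$, the loop $h^{-1}\delta q$ lies in $D^+$ or in $D^-$. All its lifts are closed, so all components are trivial.

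Now let $\delta=\delta_c^k$ with $c\in\para^s(\rho)$. Let $\alpha$ be the restriction of $h^{-1}\delta q$ to $I_R(c)$ or $I_L(c)$. It is a $c$-equivariant path in $D^+$ or $D^-$, so it extends to a path from $c^-$ to $c^+$. It has one lift in each region of the corresponding sign. If $\alpha\subset D^s$, both ends of a lift lie on the same lift of the cell of $c$. The lift therefore closes up in $\wt\Sigma$.

Suppose that $\alpha\subset D^{-s}$, that is, $h\alpha\subset\Omega_c$. By \S3.1, there are three possibilities for a region of sign $-s$.
\begin{itemize}
\item The points developing to $c^-$ and $c^+$ lie on the same boundary line. They then lie in the same adjacent region, and the lift closes up in $\wt\Sigma$.
\item They lie on different lines. This means that $\tilde c$ crosses the leaf or complementary component in question. For $s=-$, the lift in the region between $\ell_i$ and $\ell_{i+1}$ runs from $a_i$ to $a_{i+1}$. For $s=+$, the lift in the region of $\ell_i$ runs from $a_{i+1}$ to $a_i$.
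\item The image of the region omits $c^\pm$. By admissibility, this occurs only when $s=-$ and $i(\mu,c)=0$, and then for exactly one region. The lift is a whole component, invariant under $c$.
\end{itemize}
Together with \eqref{between}, this proves everything except the value of $\sigma_R-\sigma_L$. By \eqref{order} and \eqref{between}, if $kw_c>0$, then $(\sigma_R,\sigma_L)$ is $(1,0)$ for $s=-$ and $(0,-1)$ for $s=+$. If $kw_c<0$, it is $(0,1)$ for $s=-$ and $(-1,0)$ for $s=+$.
\end{proof}

\section{Pull-backs of surfaces}

In this section and in \S5.1 we assume that
$$
\Sigma_n=\Psi_{\lambda_n}(\rho_n)\longrightarrow\Sigma=\Psi_\mu(\rho)\quad\text{in }P(S).
$$
We construct hyperbolic surfaces whose ends record $\lambda_n$, describe their limit, and give a criterion for recognizing their ends.

\subsection{Construction}

Choose developing maps $f_n:D\to\hC$ and smooth maps $j_n:D\to\HH$, equivariant for $\rho_n$, which converge smoothly on compact sets to $f$ and to a $\rho$-equivariant map $j$. The $j_n$ are uniformly Lipschitz. We extend each of them to $\overline D$ by Theorem 2.1, and assume nothing about convergence on $S^1$.

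Let $E(p,t)$ be the point at distance $t$ from $j(p)$ on the ray towards $f(p)$, and put $E(p,\infty)=f(p)$. Define $E_n$ in the same way. This is a simple substitute for the hyperbolic end of a projective structure, constructed by Thurston and by C.~Epstein.

In the upper half-space we can write locally $E(p,t)=\gamma_p(0,e^{-t})$, with $\gamma_p\in\psl$ smooth in $p$. So $E$ is smooth in $(p,e^{-t})$, and its differential is invertible where $e^{-t}=0$. As $S$ is compact, there is $T$ such that $E$ is a local homeomorphism from $D\times(T,\infty]$ to $\overline{\HH}$, and the pulled-back metric is comparable to $dt^2+e^{2t}|dp|^2$. The same holds for $E_n$ with $n$ large, with uniform constants. Define
\begin{align*}
\wt Z_n&=\{(p,t,x)\in D\times(T,\infty)\times D:E_n(p,t)=j_n(x)\},& Z_n&=\wt Z_n/G,\\
\wt Z_\delta&=\{(p,t,x)\in D\times(T,\infty)\times D:E(p,t)=\delta j(x)\},& Z_\delta&=\wt Z_\delta/G_\delta,
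\end{align*}
and put $\widehat Z=\bigsqcup_{\delta\in\Delta}Z_\delta$. The coordinate $x$ is a local homeomorphism. It makes these spaces hyperbolic surfaces with local isometries to $S$. After increasing $T$, we have on all of them
\begin{equation}\label{slow}
|dp|\le\tfrac14,\qquad |dt|\le A,
\end{equation}
for a constant $A$. On $\wt Z_n$ we may also assume that
\begin{equation}\label{far}
t=\dist(j_n(p),j_n(x))\le A\dist(p,x).
\end{equation}

Allowing $t=\infty$ and $x\in S^1$ gives bordered surfaces $\overline Z_\delta=Z_\delta\cup C_\delta$ and $\overline Z_n=Z_n\cup C_n$, locally homeomorphic to $\overline D$ by $x$. In $\overline Z_n$ and $\overline Z_\id$, the sets $\{t\ge a\}$ with $a>T$ are compact. Applying \S3.4 to $\Sigma_n$, we obtain the following.

\begin{lemma}
The ends of $Z_n$ at $t=\infty$ are annuli. Their classes in $S$ are the curves in the realization of $\lambda_n$, each taken twice.
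\end{lemma}

\subsection{Convergence}

\begin{lemma}
Let $T<a<b<\infty$. Then $\widehat Z\cap\{a\le t\le b\}$ is compact. Let $O$ be a relatively compact open neighborhood of this set. For large $n$ there is an isometric embedding $\theta_n:O\to Z_n$ whose image contains $Z_n\cap\{a\le t\le b\}$. On $Z_\delta$ it is induced by
$$
(p,t,x)\longmapsto(p_n,t_n,g_n(\delta)x),
$$
where $(p_n,t_n)\to(p,t)$ uniformly.
\end{lemma}

\begin{proof}
The surface $Z_n$ is the set of $(\gamma,p,t,x)$ with $\gamma\in\Gamma_n$ and $E_n(p,t)=\gamma j_n(x)$, modulo the action
$$
(g,g')\cdot(\gamma,p,t,x)=(\rho_n(g)\gamma\rho_n(g')^{-1},gp,t,g'x)
$$
of $G\times G$. The surface $\widehat Z$ has the same description with $\hG$, $\rho$, $E$ and $j$.

We may take $p$ and $x$ in a compact fundamental set for $G$. A bound on $t$ then confines $\gamma$ to a compact subset of $\psl$. For large $n$, each element of $\Gamma_n$ in this subset is $\rho_n(g_n(\delta))$ for exactly one of finitely many $\delta\in\hG$. Given a solution of $E(p,t)=\delta j(x)$, the inverse function theorem gives a unique nearby solution $(p_n,t_n)$ of $E_n(p_n,t_n)=\rho_n(g_n(\delta))j_n(x)$. This defines $\theta_n$, compatibly with the actions. Any sequence of solutions with $a\le t\le b$ subconverges to a solution of the limit equation. Local uniqueness now gives both the injectivity of $\theta_n$ and the assertion about its image.
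\end{proof}

For large $n$, the maps $\theta_n$ for two choices of $O$ agree on their common domain. We therefore enlarge $O$ without comment.

\begin{lemma}
Let $\delta\in\Delta$, and let $X\subset D/G_\delta$ be compact. Let $W$ be the union of the components of $\overline Z_\delta$ that contain a point with $p\in X$. Then $W\cap\{t\ge a\}$ is compact for every $a>T$.
\end{lemma}

\begin{proof}
The set $W$ is closed, so it is enough to bound $p$ on $W$ modulo $G_\delta$. We may assume that $\delta\ne\id$. Consider points $(p_m,t_m,x_m)$ with $p_m$ leaving every compact subset of $D/G_\delta$. We show that, for large $m$, the function $p$ stays within distance $1$ of $p_m$ on the whole component of the $m$-th point. This gives the bound.

Pass to a subsequence and translate by $G_\delta$, so that $p_m\to\xi\in S^1$, with $\xi\ne c^\pm$ if $\delta=\delta_c^k$. By Lemma 2.3, $j(p_m)\to q(\xi)\notin\delta j(\overline D)$. Write $p_m=g_mu_m$ with $u_m\to u\in D$. After a further subsequence, the sets $\rho(g_m)^{-1}\delta j(\overline D)$ shrink to a point of $\hC$. They contain $E(u_m,t_m)$, so $t_m\to\infty$ and this point is $f(u)$. The local inverse of $E$ at $(u,\infty)$ therefore defines a section of $x$ over all of $\overline D$, passing through $(p_m,t_m,x_m)$. Its image is open and compact, so it is the component, and on it $p$ is close to $p_m$.
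\end{proof}

\subsection{Recognizing ends}

Let $U$ be a complete hyperbolic surface with compact boundary, possibly disconnected, with a local isometry to $S$. Let $\wt U$ be the induced $G$-cover and $x:\wt U\to D$ the lifted map. By a \emph{segment} we mean a path that $x$ maps isometrically onto a geodesic segment.

\begin{lemma}
Let $K>0$ and $r>3K$. Suppose that a $G$-equivariant map $p:\wt U\to D$, not necessarily continuous, has the following properties.
\begin{enumerate}
\item If $z,z'$ are joined by a segment of length $l$, then $\dist(p(z),p(z'))\le l/2+4K$.
\item For each boundary component $\beta$ of $\wt U$, the curve $x(\beta)$ is at constant distance $r$ from a geodesic line, with the surface on the side away from the line. The set $p(\beta)$ is within distance $K$ of this line.
\end{enumerate}
Then every component of $U$ is a plane or a half-open annulus.
\end{lemma}

\begin{proof}
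A component without boundary is $D/H$ for a subgroup $H\subset G$. If $g\in H$ had translation length $l>0$, property (1) along its axis would give $ml\le ml/2+4K$ for all $m$. So $H$ is trivial.

Consider a component with boundary, and suppose that its universal cover has more than one boundary line. There is a shortest path among those joining distinct boundary lines. Its interior misses the boundary, so it is a segment, perpendicular to the boundary at both ends. Let $l$ be its length. Extended by $r$ at both ends, its image in $D$ is the common perpendicular of the two geodesic lines in (2). So the values of $p$ at its endpoints are at least $l+2r-2K$ apart. This contradicts (1).

Hence the component has one boundary curve, which generates its fundamental group. It is a half-open annulus.
\end{proof}

\section{Limits}

\begin{theorem}
Let $\rho_n\to\rho$ be a steady sequence in $AH(S)$ with wrapping $w$.
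\begin{enumerate}
\item If $\mu$ is admissible for $\rho$, then $\Psi_{\mu*w}(\rho_n)\to\Psi_\mu(\rho)$.
\item Let $\lambda_n\in\mln$. Suppose that, for each admissible $\mu$, we have $\lambda_n=\mu*w$ for only finitely many $n$. Then $\Psi_{\lambda_n}(\rho_n)\to\infty$.
\end{enumerate}
\end{theorem}

By Lemma 3.4 (2), this contains Theorem 1.1. Both parts follow from the next statement.

\begin{proposition}
If $\Psi_{\lambda_n}(\rho_n)\to\Psi_\mu(\rho)$ in $P(S)$, then $\lambda_n=\mu*w$ for large $n$.
\end{proposition}

\subsection{Identification of the multicurve}

We prove Proposition 5.2. In $Z_n$, the pieces that approximate the surfaces $Z_{\delta_c^k}$ are joined by long segments over $\tilde c$. Cutting and regluing along these segments does not change the ends at $t=\infty$. We use it to move the shifts of Lemma 3.5 (2) into $Z_\id$, where they twist $\mu$. Lemma 4.4 then shows that $Z_n$ has no further ends at $t=\infty$.

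\medskip\noindent\textbf{Step 1: the relevant part of the limit.}
Choose a finite set $\Delta_0\subset\Delta$ containing $\id$, all $\delta_c^k$ with $0<|k|\le|w_c|$, and all $\delta$ for which $Z_\delta$ has a point with $t\le T+2$. The proof of Lemma 4.2 shows that there are finitely many $\delta$ of the last kind, and that $p$ is bounded modulo $G_\delta$ on $\{t\le T+2\}$.

For each $\delta\in\Delta_0$, take a union of components as in Lemma 4.3, and let $W$ be the union of these. Taking the sets $X$ large, we arrange that $W$ contains $\overline Z_\id$, the set $\widehat Z\cap\{t\le T+2\}$, and all the non-trivial components in Lemma 3.5. Its boundary at $t=\infty$ is a finite union of circles.

\medskip\noindent\textbf{Step 2: cutting and regluing.}
Carry out the following for each $c$ with $w_c\ne0$ and $m=i(\mu,c)>0$. Parametrize $\tilde c$ by $\mathbb R$ so that $c$ acts as translation by $1$.

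Choose small disjoint neighborhoods $B_i\subset D\times(T+2,\infty]$ of the points $(a_i,\infty)$, with $B_{i+m}=cB_i$. For $0\le i<m$ and large $n$, the maps $E$ and $E_n$ are injective on $B_i$. Their images contain a fixed closed neighborhood $V$ of the fixed point of $\rho(c)$. By Lemma 2.4 there is $M\ge1$ such that, for large $n$, the map $j_n$ sends the intervals
$$
[\,kk_n+M,\ (k+1)k_n-M\,]\subset\tilde c,\qquad -|w_c|\le k<|w_c|,
$$
into $V$. For $0\le i<m$, let $\beta_{i,k}\subset\wt Z_n$ be the segment over the $k$-th interval with $(p,t)\in B_i$. Put $\beta_{i+m,k}=c\beta_{i,k}$. We call these segments and their $G$-translates \emph{seams}. They are pairwise disjoint, and finite in number modulo $G$.

Under $\theta_n$, the initial part of $\beta_{i,k}$ corresponds to a ray in $\wt Z_{\delta_c^k}$ with ideal endpoint $(a_i,c^+)$. Its final part corresponds to a ray in $\wt Z_{\delta_c^{k+1}}$ with ideal endpoint $(a_i,c^-)$. By Lemma 2.4, points of a seam with bounded $t$ are at bounded distance from one of its ends. So, on any fixed compact subset of $\widehat Z$ and for large $n$, the preimage of the seams consists exactly of these rays.

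Define integers
$$
\nu_k=\nu_{-1-k}=\sgn(w_c)\max(|w_c|-k,\,0)\qquad(k\ge0).
$$
Cut along the seams. Glue the right bank of $\beta_{i,k}$ to the left bank of $\beta_{i+\nu_k,k}$, matching points with equal $x$, over the interior of the common part of their images in $\tilde c$. Discard the remaining points of the banks, including the endpoints. Do this equivariantly.

The result is a hyperbolic surface $Z_n'$ with a local isometry to $S$, equal to $Z_n$ near $C_n$. The discarded points are at bounded distance from the ends of the seams. So they lie in $\{t<b\}$ for some $b>T+2$ independent of $n$. On a reglued seam we give $p$ and $t$ their values on the right bank. The jump of $p$ across a seam over $\tilde c$, and its distance from $\tilde c$, are bounded independently of $n$.

Perform the same operation on the rays, including their ideal endpoints. It turns $W$ into a bordered surface $W'$. The maps $\theta_n$ are compatible with the two operations.

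\medskip\noindent\textbf{Step 3: the boundary of $W'$.}
We claim that every boundary circle is trivial or has some type $g$, in the sense of \S3.4. We also claim that the non-trivial circles represent the curves of $\mu*w$, each taken twice.

Let $\delta=\delta_c^k$, with $c$ as in Step 2 and $0<|k|\le|w_c|$. Start on the right bank at $(a_i,c^-)$ and go once around $S^1$. The index changes by $\sigma_R$ along $I_R(c)$, by $\nu_k$ at $c^+$, by $-\sigma_L$ along $I_L(c)$, and by $-\nu_{k-1}$ at $c^-$. The total change is
$$
\sgn(kw_c)+\nu_k-\nu_{k-1}=0 .
$$
So all boundary circles of these pieces have become trivial.

Next let $\delta=\id$. The line of an oriented leaf is cut at the right-hand endpoint of each geodesic that the leaf crosses, among the lifts of the curves in Step 2. We have $\nu_0=\nu_{-1}=w_c$. So, at both $c^+$ and $c^-$, the part of the line of $\ell_i$ over $I_R(c)$ is joined to the part of the line of $\ell_{i+w_c}$ over $I_L(c)$. This is the rule of \S3.3, and the new lines therefore correspond equivariantly to the oriented leaves of the twisted multicurve. A new leaf crosses a nested sequence of geodesics, and its line runs monotonically through their right-hand endpoints. Hence the line projects homeomorphically onto the arc on the right of the new leaf.

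The remaining circles are unchanged. By Lemma 3.5 they are trivial, except for $2|w_c|$ circles of type $c^{\pm1}$ for each $c$ with $i(\mu,c)=0$. This proves the claims.

\medskip\noindent\textbf{Step 4: a complete surface.}
A local homeomorphism that is injective on a compact set is injective near it. So, for all $r$ beyond some $r_0$, the boundary circles of $W'$ have disjoint neighborhoods in $\{t>b\}$ which $x$ identifies with
$$
\{x:\dist(x,0)\ge r\}\quad\text{or}\quad
\{x\text{ on the right of }\tilde g:\dist(x,\tilde g)\ge r\}/\langle g\rangle .
$$
We call them \emph{trivial collars} and \emph{funnels}. Together with its ideal circle, each is compact. So there is a constant $K$, independent of $r\ge r_0$, such that:
\begin{itemize}
\item on a lift of a trivial collar, the range of $p$ has diameter less than $K-1$;
\item on a lift of a funnel, $p$ is within $K-1$ of the nearest-point projection of $x$ to $\tilde g$;
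\item the jumps of $p$ across seams are less than $K$.
\end{itemize}
Fix $r>\max(r_0,3K)$ with $\cosh r\ge4$.

Let $W^0$ be $W'$ minus its trivial collars and funnels. By Lemma 4.3, $t$ is bounded on $W^0$. Remove from $Z_n'$ the set
$$
\{t\le T+1\}\ \cup\ \theta_n\bigl(W^0\cap\{t>T+\tfrac12\}\bigr).
$$
By Lemma 4.2 and Step 1, for large $n$ this set is open. It contains $\{t\le T+\frac32\}$ and a neighborhood of the discarded points. So what remains is complete, by \eqref{slow}. Its boundary consists of the $\theta_n$-images of the curves that bound the trivial collars and funnels.

Fill each boundary curve of the first kind with a hyperbolic disk of radius $r$, and call the resulting surface $U_n$. On each lift of a disk, let $p$ be constant, equal to one of its boundary values, chosen equivariantly. By Step 3, $\partial U_n$ represents the curves of $\mu*w$, each taken twice. By Lemma 4.1, the ends of $U_n$ represent the curves of $\lambda_n$, each taken twice.

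Condition (2) of Lemma 4.4 holds for large $n$. Indeed, on a funnel, $\theta_n$ changes $p$ only slightly. It either preserves $x$, or moves it by a power of $c$ when the funnel has type $c^{\pm1}$.

\medskip\noindent\textbf{Step 5: the contraction estimate.}
We claim that, for large $n$, the values of $p$ at the ends of any segment of length at most $8K$ in $\wt U_n$ are at most $4K$ apart. Subdividing longer segments then gives condition (1) of Lemma 4.4. Take segments $\alpha_n\subset\wt U_n$ of length at most $8K$. After passing to a subsequence, one of two cases occurs.

\emph{Case 1: each $\alpha_n$ meets a filling disk, or has a point with $t$ bounded independently of $n$.} Consider the complete surface formed by the components of $\widehat Z$ outside $W$, the filled trivial collars, and the funnels. By Lemma 4.2, $\alpha_n$ is the $\theta_n$-image of a segment in a fixed compact part of this surface. Outside $W$ there are no seams, and \eqref{slow} gives the bound $2K$. In a filled trivial collar the bound is $K$. In a funnel, projection to the axis shrinks lengths by a factor of at least $\cosh r\ge4$, so the bound is $2K+2K$.

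\emph{Case 2: $\alpha_n$ misses the disks, and $t\to\infty$ uniformly on $\alpha_n$.} If $\alpha_n$ lies in a seam, then \eqref{slow} applies. Otherwise we show that it meets the seams at most once, which gives the bound $2K+K$.

Suppose that $z_n,z_n'$ are consecutive intersections with seams, lying over geodesics $\gamma_n,\gamma_n'$. The points $p(z_n)$ and $p(z_n')$ are a bounded distance apart. They are within bounded distances of $\gamma_n$ and $\gamma_n'$, respectively. The points $x(z_n)\in\gamma_n$ and $x(z_n')\in\gamma_n'$ are also a bounded distance apart. By \eqref{far}, $\dist(p(z_n),x(z_n))\to\infty$.

Thus $\gamma_n$ and $\gamma_n'$ stay within a bounded distance along arbitrarily long intervals. They are lifts of finitely many closed geodesics, so $\gamma_n=\gamma_n'$ for large $n$. This is impossible, since $x(\alpha_n)$ cannot cross a geodesic twice. The claim follows.

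\medskip
By Lemma 4.4, every component of $U_n$ is a plane or a half-open annulus. So its ends that are essential in $S$ correspond bijectively to its boundary curves, with the same classes. By Step 4, $\lambda_n=\mu*w$. This proves Proposition 5.2. \qed

\subsection{Proof of Theorem 5.1}

(1) Since $\hol$ is a local homeomorphism, there are $\Sigma_n\to\Psi_\mu(\rho)$ with $\hol(\Sigma_n)=\rho_n$. By Proposition 3.3, $\Sigma_n=\Psi_{\lambda_n}(\rho_n)$ for some $\lambda_n$. By Proposition 5.2, $\lambda_n=\mu*w$ for large $n$.

(2) Suppose that a subsequence of $\Psi_{\lambda_n}(\rho_n)$ converges in $P(S)$. The limit has holonomy $\rho$, so it is $\Psi_\mu(\rho)$ for an admissible $\mu$. Proposition 5.2 gives $\lambda_n=\mu*w$ for infinitely many $n$, contrary to the assumption. \qed

\section{Applications}

\subsection{Complex lengths}

Let $\rho(d)$ be loxodromic, normalized to have repelling point $0$ and attracting point $\infty$. The points $d^\pm$ lie in no cell, so $q$ omits $0$ and $\infty$ on $I_R(d)$. Using a continuous branch of $\log q$ on this arc, define
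$$
L_d(\rho)=\log q(d\xi)-\log q(\xi).
$$
This is a logarithm of the multiplier of $\rho(d)$. On $\QF$ it is continuous, and real at Fuchsian groups, so it is the usual complex length. Complex lengths were used in the study of self-bumping by Bromberg and Holt \cite{BH}.

\begin{theorem}
Let $\rho_n\to\rho$ be steady with wrapping $w$, and let $\rho(d)$ be loxodromic. Then
$$
L_d(\rho_n)\longrightarrow L_d(\rho)-2\pi\sqrt{-1}\,\sum_cw_c\,i(c,d).
$$
\end{theorem}

\begin{proof}
The real parts converge. Conjugate so that $\rho_n(d)$ and $\rho(d)$ all have the vertical axis $\mathcal A$, and let $\arg$ be the angle around $\mathcal A$. Choose $r$ so that $j^{-1}(\mathcal A)$ lies in the open $r$-neighborhood of $\tilde d$. Let $N\subset D/\langle d\rangle$ be the funnel beyond distance $r$ on the right of $\tilde d$. The increment of $\arg j_n$ along the ideal circle of $N$ is $\im L_d(\rho_n)$. Its increment along the equidistant boundary tends to $\im L_d(\rho)$.

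For $\delta\in\hG-\Gamma$, the set $\delta\Lambda$ misses $0$ and $\infty$ by Lemma 2.3. So $(\delta j)^{-1}(\mathcal A)$ lies in the interior of a compact disk $B_\delta$. It is non-empty for only finitely many double cosets $\langle\rho(d)\rangle\delta\Gamma$. Take one $\delta$ from each of them.

As in Lemma 4.2, for large $n$ the disks $g_n(\delta)B_\delta$ cover the part of $j_n^{-1}(\mathcal A)$ in $N$. Since $\rho_n(d)^{m_n}$ is bounded only when $m_n$ is, these disks are disjoint in $D/\langle d\rangle$ and leave every compact set. So the two increments differ by $2\pi$ times the sum of the winding numbers of the loops $\delta q$ about $0$, taken over the disks that lie in $N$.

If $\delta\Lambda\cap\Lambda=\emptyset$, the winding number vanishes, because $\Lambda$ is connected and contains $0$ and $\infty$. The other double cosets correspond to a lift $\tilde c$ of a rank-two curve, taken modulo $\langle d\rangle$, and a power $\delta=\delta_c^k$ with $k\neq0$. The curves $\Lambda_R$ and $\Lambda_L$ are connected and miss $\delta\Lambda$. So the winding number vanishes unless $\tilde c$ crosses $\tilde d$ and $|k|\le|w_c|$.

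In that case orient $c$ so that $c^+\in I_R(d)$. The disk $c^{kk_n}B_\delta$ lies in $N$ exactly when $k>0$. We have $q(d^-)\in\Lambda_R$ and $q(d^+)\in\Lambda_L$. In the coordinate of \S2.3, the loop $\delta q$ runs along $\delta\Lambda_R$ from left to right, and back along $\delta\Lambda_L$. Exactly one of these curves separates $q(d^-)$ from $q(d^+)$. By \eqref{order} and \eqref{between}, for $k>0$ it has $q(d^+)$ on its left if $w_c>0$, and on its right if $w_c<0$. So the winding number is $-\sgn w_c$.

Each lift of $c$ that crosses $\tilde d$ therefore contributes $-w_c$. There are $i(c,d)$ such lifts modulo $\langle d\rangle$.
\end{proof}

\subsection{The criterion for continuity}

\begin{proof}[Proof of Corollary 1.2]
Every subsequence has a steady subsequence. So (3) implies (1) and (4), by Theorems 1.1 and 6.1. Condition (1) implies (2), since a simple closed curve crossing all parabolic curves is admissible. Under (2), Proposition 5.2 gives $\lambda=\lambda*w$ for each steady subsequence, so $w=0$ by Lemma 3.4.

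Assume (4). Given an accidental curve $c$, choose a simple closed curve $d$ that crosses $c$ and no other accidental curve. Then $\rho(d)$ is loxodromic, and Theorem 6.1 gives $w_c=0$. This proves the equivalence.

A strongly convergent sequence has no rank-two curves, and the groups in the last sentence of the corollary have no accidental curves. Suppose finally that the convergence is standard. If the positive conformal boundaries are bounded, then $\Psi_0(\rho_n)$ is bounded in $P(S)$, by Nehari's bound on the Schwarzian derivative of a univalent map. By Theorem 1.1, $0\ominus w$ exists, which forces $w=0$. The other case reduces to this one under complex conjugation, which exchanges the sides and preserves each $|w_c|$.
\end{proof}

\subsection{Grafting between two components}

\begin{proof}[Proof of Theorem 1.3]
Suppose that $i(\lambda,\mu)=0$, and let $\Sigma=\Psi_\eta(\rho)\in\overline{\Q_\mu}$. Take any steady sequence $\rho_n\in\QF$ with $\Psi_\mu(\rho_n)\to\Sigma$. Its wrapping satisfies $\mu=\eta*w$. By Lemma 3.4, $\Sigma$ determines $w$, except for the signs at curves that are components of $\mu$. These curves are disjoint from $\lambda$, so their signs do not affect $\lambda\ominus w$. By Theorem 1.1, the limit of $\Psi_\lambda(\rho_n)$ depends only on $\Sigma$. A map between metrizable spaces that has a limit at every point of the closure of its domain extends continuously.

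Conversely, suppose that $\lambda$ crosses a component $c$ of $\mu$ of weight $k$. We use McMullen's sequence $\rho_n\in\QF$, $n\in\mathbb Z$, associated with $kc$; see \cite{Mc,It1} and \cite[\S\S3.1--3.3]{It2}. It has the following properties as $|n|\to\infty$.
\begin{itemize}
\item It converges geometrically, and converges algebraically to a group $\rho$ with $\mathcal E^+=\emptyset$ and $\mathcal E^-=c$.
\item The powers $\rho_n(c)^n$ converge to an element that generates, with $\rho(c)$, a maximal rank-two parabolic subgroup of the geometric limit.
\item $\Psi_{kc}(\rho_n)\to\Psi_0(\rho)$.
\end{itemize}
By Proposition 5.2, the two halves $n>0$ and $n<0$ both have $|w_c|=k$. By the second property, their signs are opposite. Along both halves, $\Psi_\mu(\rho_n)$ tends to $\Psi_{\mu-kc}(\rho)\in P(S)$. But $\Psi_\lambda(\rho_n)$ tends to the two distinct points $\Psi_{\lambda*(\pm kc)}(\rho)$ of $P(S)$. So there is no continuous extension.
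\end{proof}

\subsection{All limit values at a given group}

Let $\mathcal W(\rho)$ be the set of wrappings of steady sequences converging to $\rho$. For an integral combination $w$ of accidental curves, put
$$
G_w=\langle\, G,\ t_c\ (w_c\ne0)\mid t_c\,c=c\,t_c\,\rangle .
$$

\begin{theorem}
We have $w\in\mathcal W(\rho)$ if and only if $\rho$ extends to a discrete faithful representation $\hat\rho$ of $G_w$ such that
$$
\#\{k>0:\hat\rho(t_c)^k\Lambda\cap\Omega_c\ne\emptyset\}=|w_c|
$$
for each $c$ in the support of $w$. The set $\mathcal W(\rho)$ is finite and contains $0$, and each of its elements is realized by a sequence in $\QF$. The limit values of $\Psi_\lambda$ at $\rho$ are exactly the points $\Psi_{\lambda\ominus w}(\rho)$ with $w\in\mathcal W(\rho)$.
\end{theorem}

The realization follows the Dehn filling construction of \cite{AC,Mc}. It uses two known results.
\begin{itemize}
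\item Every finitely generated torsion-free non-elementary Kleinian group is a strong limit of geometrically finite faithful representations without rank-one cusps. This is the strong form of the density theorem \cite{NS} (see also \cite{Oh1}), combined with \cite[\S5]{BBES}.
\item All sufficiently long Dehn fillings of all cusps of such a geometrically finite group are convex cocompact. As the slopes tend to infinity, the filling representations can be chosen to converge to the inclusion, with images converging geometrically to the group \cite{BO,Co}.
\end{itemize}

\begin{proof}
Given a sequence with wrapping $w$, put $\hat\rho(t_c)=\delta_c$. Only faithfulness needs proof. An element of $G_w-G$ can be written as $g\prod_i g_it_{c_i}^{l_i}g_i^{-1}$, with all $l_i\ne0$ and consecutive axes $g_i\tilde c_i$ distinct. Substitute $c^{k_n(c)}$ for each $t_c$. By ping-pong, the resulting element of $G$ is non-trivial for large $n$. So its image under $\rho_n$ stays away from $\id$, and $\hat\rho$ is faithful.

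Conversely, let $\hat\rho$ be given. The maximal abelian subgroups of rank two in $G_w$ are the conjugates of the groups $\langle c,t_c\rangle$, and the other parabolic curves have cyclic centralizers. Approximate $\hat\rho$ strongly by geometrically finite representations without rank-one cusps. Fill these along the slopes $t_c^{-1}c^{m_c}$, with $|m_c|$ large and the signs of the $m_c$ prescribed. The filled group is $G$, so we obtain points of $\QF$.

A diagonal sequence converges algebraically to $\rho$ and geometrically to $\hat\rho(G_w)$, with $\delta_c=\hat\rho(t_c)^{\sgn m_c}$. By \eqref{between}, the count in the statement is the same for $\hat\rho(t_c)$ and its inverse. For the appropriate signs, the wrapping is therefore $w$. Taking $\hat\rho=\rho$ shows that $0\in\mathcal W(\rho)$.

To prove finiteness, normalize $\rho(c)(z)=z+1$. Shimizu's lemma, applied with a fixed element of $\Gamma$ that moves $\infty$, bounds the non-zero vectors of $\mathbb Z+\mathbb Z\tau$ from below. Hence the covolume $|\im\tau|$ is bounded below in terms of $\rho$. The product $|w_c\im\tau|$ is at most the height of a horizontal strip containing $\Lambda-\{\infty\}$, so $|w_c|$ is bounded.

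The last assertion follows from Theorem 1.1.
\end{proof}

\begin{corollary}
If $\lambda$ is admissible for $\rho$, then $\Psi_\lambda$ is continuous at $\rho$ if and only if $\mathcal W(\rho)=\{0\}$. This condition does not depend on $\lambda$. Moreover, for every $\lambda$, the map $\Psi_\lambda:AH(S)\to\widehat P(S)$ is the only extension of the grafting map that is continuous under strong convergence.
\end{corollary}

\begin{proof}
The first assertion and strong continuity follow from Corollary 1.2. Uniqueness holds because every $\rho$ is a strong limit of quasifuchsian groups.
\end{proof}

\end{document}
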